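# The x–y swap formula is a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula for the exchange of $x$ and $y$ in topological recursion, for all $(g,n)$ and for compact spectral curves of any genus. Along the shear $(x+ty,y)$ the correlators satisfy a Hopf equation, and this makes the right-hand side of the formula independent of $t$. The limits $t\to0$ and $t\to\infty$ are the two sides of the formula. We quote only the symmetry, pole structure and loop equations of a single topological recursion.

## 1. The theorem

Let $\Sigma$ be a compact connected Riemann surface, and let $B$ be its Bergman kernel, normalised on a choice of $\mathfrak A$-cycles. Call a pair $(x,y)$ of non-constant meromorphic functions *admissible* if every zero $p$ of $dx$ is simple, $y$ is holomorphic at $p$, and $dy(p)\ne0$. Let $\sigma$ be the local involution at $p$ preserving $x$.

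Topological recursion [EO] defines $\omega_{g,n}=\omega_{g,n}[x,y]$ by $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$ and

$$
\begin{aligned}
\omega_{g,n+1}(z,z_I)=\sum_{p}\operatorname*{Res}_{q=p}\;&
\frac{\frac12\int_{\sigma q}^{q}B(z,\cdot)}{(y(q)-y(\sigma q))\,dx(q)}
\Big(\omega_{g-1,n+2}(q,\sigma q,z_I)\\
&+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}^{\text{no }\omega_{0,1}}
\omega_{g_1,|I_1|+1}(q,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma q,z_{I_2})\Big).
\end{aligned}\tag{1}
$$

Write $x_i=x(z_i)$, $y_i=y(z_i)$, $S(u)=(e^{u/2}-e^{-u/2})/u$, and

$$
W_{g,n}=\frac{\omega_{g,n}[x,y]}{dx_1\cdots dx_n},\qquad
W^\vee_{g,n}=\frac{\omega_{g,n}[y,x]}{dy_1\cdots dy_n},\qquad
W_n=\sum_{g\ge0}\hbar^{2g-2+n}W_{g,n}.
$$

Let $\mathcal G_n$ be the set of connected bipartite graphs with white vertices labelled $1,\dots,n$ and unlabelled black vertices of valence at least $2$. Multiple edges are allowed. A black vertex $v$ whose edges end at $i_1,\dots,i_k$ has weight

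$$
\hat c_v=\prod_{j=1}^k\hbar u_{i_j}S(\hbar u_{i_j}\partial_{x(w_j)})\;W_k(w_1,\dots,w_k)\Big|_{w_j=z_{i_j}}.
$$

If $k=2$ and $i_1=i_2$, we first subtract $(x(w_1)-x(w_2))^{-2}$ from $W_2$. Define the operators

$$
\hat O_i=\sum_{m\ge0}(-\partial_{y_i})^m\Big(-\frac{dx_i}{dy_i}\Big)[u_i^m]\,
\frac{\exp\big(\hbar u_iS(\hbar u_i\partial_{x_i})W_1(z_i)-u_iy_i\big)}{\hbar u_i}.
$$

**Theorem.** *If $(x,y)$ and $(y,x)$ are admissible, then for all $(g,n)\ne(0,1)$*

$$
W^\vee_{g,n}=[\hbar^{2g-2+n}]\sum_{\Gamma\in\mathcal G_n}\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{i=1}^n\hat O_i\prod_{v\text{ black}}\hat c_v. \tag{2}
$$

The remaining case, $W^\vee_{0,1}=x$, is a definition. This is the main theorem of Hock [H2], whose standing assumption that $\Sigma$ has genus zero is not needed. The poles of $x$ and $y$ may have any order.

### Previous proofs

A more complicated form of (2) was conjectured by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin [BCGLS]. Hock [H1] proved the case $g=0$, assuming the existence of loop insertion operators. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [A1] proved the conjecture in general. The paper [H2] derives (2) from their theorem, and [A1] obtains (2) independently.

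Every complete proof I know goes through [A1]. That proof constructs mixed differentials $\omega^{(g)}_{m,n}$ and proves their regularity on diagonals. It establishes inverse and parametric duality identities for them, using vertex operators on Fock space. It then analyses their poles and loop equations. The later papers [A2, A3, A4] reorganise and extend the theory while building on these results.

### What is new

The proof is new. Put $X=x+ty$. There are three steps.

1. The correlators of $(X,y)$ satisfy a quantum version of the Hopf equation $\partial_ty+y\,\partial_Xy=0$ (§3).
2. Hence the right-hand side of (2), computed for $(X,y)$, does not depend on $t$ (§4).
3. As $t\to0$ it tends to the right-hand side of (2). As $t\to\infty$ only one term survives, and that term is $W^\vee_{g,n}$ (§5).

The proof uses no mixed differentials, Fock space, inverse transformation or Lagrange inversion. We never locate the poles of the graph sum or prove loop equations for it.

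Several ingredients have precedents:

- The link between the Hopf equation and free fermions is classical in physics [P], as is the action of canonical transformations on the fermions of a spectral curve [ADKMV].
- Equation (8) is of cut-and-join type (compare [EMS]). It is related to the variational formulas in [EO] and [A5, Appendix A], and [A5] also argues by deformation.
- Lemma 2 uses the idea that higher loop equations follow from the first two [DKPS].
- The series $\Psi$ below is the generating function used in [A1, A2].
- General limits of topological recursion are studied in [BBCKS].

We prove directly everything we need from this list.

## 2. Preliminaries

All statements about series in $\hbar$ are meant coefficientwise. We omit the index of $W_n$ when the arguments determine it. A point is *ordinary* for $(x,y)$ if it is neither a zero nor a pole of $dx$ or $dy$.

### 2.1. Standard facts

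For an admissible pair we use the following facts [EO, BEO, BS].

**(F1)** For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric and meromorphic, with poles only where some argument is a zero of $dx$. Its residues and $\mathfrak A$-periods vanish.

**(F2)** *Loop equations.* Let $p$ be a zero of $dx$, and let $z_I$ be distinct ordinary points. Then

$$
\begin{aligned}
L_1(z;z_I)&=W(z,z_I)+W(\sigma z,z_I),\\
L_2(z;z_I)&=W(z,\sigma z,z_I)+\sum_{I_1\sqcup I_2=I}W(z,z_{I_1})\,W(\sigma z,z_{I_2})
\end{aligned}
$$

are holomorphic at $z=p$.

It is also immediate from (1) that, for $(g,n)\neq(0,1)$ and constants with $\alpha\beta\ne0$,

$$
\omega_{g,n}[\alpha x,\beta y+\gamma x]=(\alpha\beta)^{2-2g-n}\,\omega_{g,n}[x,y]. \tag{3}
$$

### 2.2. The shear

Put $X=x+ty$ and $h=-dx/dy$, so that $dX=(t-h)\,dy$. Remove from $\mathbb C$ the point $0$, the critical values of $h$, and the values of $h$ at the poles of $y$. Call the remaining cofinite set $T$.

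For $t\in T$, the form $dX$ has a pole at each pole of $y$, and it is nonzero at each zero of $dy$. Its zeros are the solutions of $h=t$, and they are simple. So $(X,y)$ is admissible.

**From now on, $\omega_{g,n}$, $W$, $\sigma$ and "ordinary" refer to $(X,y)$.** Writing the residues in (1) as integrals over fixed circles shows that $\omega_{g,n}$ is holomorphic in $t\in T$, away from its poles.

Write $\partial_i=\partial/\partial X_i$. We use two $t$-derivatives: $\partial_t$ is taken at fixed values $X_i$, and a dot or $d/dt$ is taken at fixed points $z_i$. Since $\dot X=y$,

$$
\frac d{dt}\Big(f\prod_i dX_i\Big)=\Big(\partial_tf+\sum_i\partial_i(y_if)\Big)\prod_i dX_i. \tag{4}
$$

We will twice use the elementary identity

$$
\partial_1\frac{f(X_1)}{(X_1-X_2)^2}+\partial_2\frac{f(X_2)}{(X_1-X_2)^2}
=\partial_1\partial_2\frac{f(X_1)-f(X_2)}{X_1-X_2}. \tag{5}
$$

For holomorphic $f$, its right side is holomorphic on the diagonal.

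### 2.3. The graph sum as an exponential

Take distinct ordinary points $z_1,\dots,z_n$ and small disjoint discs $U_i\ni z_i$ on which $X$ is a coordinate. For arguments in $\bigsqcup U_i$ put $\widehat W_k=W_k$, with one exception:

$$
\widehat W_2(w,w')=W_2(w,w')-\frac1{(X(w)-X(w'))^2}\quad\text{if $w,w'$ lie in the same disc.}
$$

Every $\widehat W_k$ is then holomorphic. Put $a_i=X_i+\hbar u_i/2$ and $b_i=X_i-\hbar u_i/2$. Values at $a_i$ and $b_i$ mean Taylor series at $z_i$. Then

$$
\mu_if:=\int_{b_i}^{a_i}f\,dX=\hbar u_iS(\hbar u_i\partial_i)f(z_i).
$$

For nonempty $N\subset\{1,\dots,n\}$ set

$$
\mu=\sum_{i\in N}\mu_i,\qquad
F_N=\sum_{k\ge1}\frac{\mu^{\otimes k}\widehat W_k}{k!},\qquad
\Psi_N=\frac{e^{F_N}}{\prod_{i\in N}(a_i-b_i)}.
$$

Here $F_N=\sum_{i\in N} u_iy_i+O(\hbar^2)$, with coefficients polynomial in $u$. Define the connected parts $\Psi^\circ$ by $\Psi_N=\sum_\pi\prod_{A\in\pi}\Psi^\circ_A$, where $\pi$ runs over the set partitions of $N$. Put

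$$
E_{g,n}=[\hbar^{2g-2+n}]\;e^{-\sum u_iy_i}\,\Psi^\circ_{\{1,\dots,n\}}.
$$

Expanding the exponential writes $e^{-\sum u_iy_i}\Psi_N$ as $\prod(\hbar u_i)^{-1}$ times a sum over all bipartite graphs with white vertex set $N$. Black vertices of valence at least $2$ have weight $\hat c_v$, and univalent ones have weight $\mu_iW_1-u_iy_i$. The factorials for parallel edges and identical black vertices give $1/|\mathrm{Aut}\,\Gamma|$.

Passing to $\Psi^\circ$ keeps the connected graphs, and the univalent black vertices sum to the exponentials in the $\hat O_i$. So the right-hand side of (2) for the pair $(X,y)$ is

$$
R_{g,n}(t)=(-1)^n\,\mathcal P_1\cdots\mathcal P_n\Big(E_{g,n}\prod_i\frac{dX_i}{dy_i}\Big),
\qquad \mathcal P_i=\sum_{m\ge0}(-\partial_{y_i})^m[u_i^m]. \tag{6}
$$

Each edge at the white vertex $i$ carries a factor $u_i$, and the connected graph without edges contributes only to $(g,n)=(0,1)$. Hence $E_{g,n}$ is a polynomial in $u$ for $(g,n)\ne(0,1)$. Its constant term comes from the unique connected graph whose white vertices are all univalent:

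$$
E_{g,n}\big|_{u=0}=W_{g,n}. \tag{7}
$$

## 3. The Hopf equation

For distinct ordinary points put

$$
Q(z;z_I)=\widehat W(z,z,z_I)+\sum_{I_1\sqcup I_2=I}W(z,z_{I_1})\,W(z,z_{I_2}).
$$

The hat matters only when $I=\emptyset$. Let $z_{\hat\imath}$ denote all the arguments except $z_i$.

**Proposition 1.** *For $t\in T$ and all $n\geq1$,*

$$
\partial_tW_n+\frac\hbar2\sum_{i=1}^n\partial_i\,Q(z_i;z_{\hat\imath})=0. \tag{8}
$$

Denote the left side by $D_n=\sum_g\hbar^{2g-2+n}D_{g,n}$. We first show that $D$ solves the linearised loop equations. The usual uniqueness argument then gives $D=0$.

**Lemma 2.** *The family $W_n+\varepsilon D_n$ satisfies the loop equations (F2) modulo $\varepsilon^2$.*

*Proof.* We pass from cumulants to moments. Introduce commuting symbols $J(z)$, write $J_N=\prod_{i\in N}J(z_i)$ for distinct points $z_i$, and set

$$
\langle J_N\rangle=\sum_{\pi}\prod_{A\in\pi}W(z_A),\qquad\langle1\rangle=1,
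$$

extended linearly. A factor $J'(z)$ means the $X$-derivative in that argument. If $J$ and $J'$ occur at the same point, we first remove the double pole: for $i\in N$,

$$
\langle J_NJ'(z_i)\rangle=\partial_{X(w)}\Big[\langle J_NJ(w)\rangle-\frac{\langle J_{N\setminus i}\rangle}{(X(w)-X_i)^2}\Big]_{w=z_i}. \tag{9}
$$

Collecting the one or two blocks that contain $z_i$ and $w$ shows that (9) equals

$$
\sum_{i\in A\subset N}\tfrac12\,\partial_iQ(z_i;z_{A\setminus i})\,\langle J_{N\setminus A}\rangle .
$$

Therefore, if $\delta$ denotes the first-order variation under $W\mapsto W+\varepsilon D$,

$$
\delta\langle J_N\rangle=\partial_t\langle J_N\rangle+\hbar\sum_{i\in N}\langle J_NJ'(z_i)\rangle. \tag{10}
$$

Fix a zero $p$ of $dX$, and say *regular* for "holomorphic at $z=p$". Put

$$
e_0=1,\qquad e_1=J(z)+J(\sigma z),\qquad e_2=J(z)J(\sigma z).
$$

For $k=1,2$ we have $\langle e_kJ_I\rangle=\sum_{A\subset I}L_k(z;z_A)\langle J_{I\setminus A}\rangle$. This relation is triangular. So for any family, the loop equations are equivalent to the regularity of all $\langle e_kJ_I\rangle$. We know this regularity for $W$, and we must prove it for $\delta\langle e_kJ_I\rangle$.

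Since $X(\sigma z)=X(z)$, equation (10) gives

$$
\begin{aligned}
\delta\langle e_kJ_I\rangle={}&\partial_t\langle e_kJ_I\rangle
-\delta_{k,1}\,\hbar\,\partial_{X(z)}\langle e_2J_I\rangle\\
&+\hbar\sum_{i\in I}\langle e_kJ_IJ'(z_i)\rangle
+\hbar\,\langle e_ke_1'J_I\rangle ,
\end{aligned}
$$

where $e_1'=J'(z)+J'(\sigma z)$. We check that each term is regular.

*The first two terms.* The function $\langle e_kJ_I\rangle$ is regular and $\sigma$-invariant, so it is a holomorphic function of $X(z)$ on a disc around $X(p)$. The disc can be kept fixed for nearby $t$. By Cauchy's formula, the derivatives in $t$ and in $X(z)$ are holomorphic there too.

*The third term.* In (9), with $e_kJ_I$ in place of $J_N$, the expression in square brackets is regular for $w\ne z_i$. Now take a Cauchy integral in $w$ around $z_i$.

*The fourth term.* We have $\langle e_ke_1'J_I\rangle=\partial_{X(w)}G(z,w)|_{w=z}$, where

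$$
G(z,w)=\langle e_k(z)\,e_1(w)\,J_I\rangle-(3-k)\frac{\langle e_{k-1}(z)J_I\rangle}{(X(z)-X(w))^2}.
$$

Near $(p,p)$ this function is meromorphic, with poles at most along $z=p$, $w=p$, $w=z$ and $w=\sigma z$. The loop equations in $z$ and in $w$ exclude the first two. The subtraction removes the third. The invariance of $G$ under $w\mapsto\sigma w$ then excludes the fourth.

So $G$ is holomorphic at $(p,p)$. By the same invariance it is a holomorphic function of $(z,X(w))$. Hence $\partial_{X(w)}G|_{w=z}$ is regular. ∎

*Proof of Proposition 1.* First, $D_{0,1}=\partial_ty+y\,\partial_Xy=\dot y=0$.

For $(g,n)\ne(0,1)$, let $Q_i^*$ be $[\hbar^{2g-3+n}]Q(z_i;z_{\hat\imath})$ with its two terms $y_iW_{g,n}$ removed. Thus $Q_i^*$ does not contain $W_{0,1}$. By (4),

$$
D_{g,n}\prod_j dX_j=\dot\omega_{g,n}+\frac12\sum_i\partial_iQ_i^*\prod_jdX_j. \tag{11}
$$

In particular $D_{0,2}=0$, because $\dot B=0$.

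Now let $2g-2+n>0$, and assume that $D_{g',n'}=0$ whenever $2g'+n'<2g+n$. Fix distinct ordinary points $z_2,\dots,z_n$ and regard (11) as a $1$-form $\eta$ in $z=z_1$. We examine its three kinds of possible poles.

*At a zero $p$ of $dX$.* Write $D(z)=D_{g,n}(z,z_2,\dots,z_n)$. By Lemma 2 and the induction hypothesis, both

$$
D(z)+D(\sigma z)\qquad\text{and}\qquad y(\sigma z)D(z)+y(z)D(\sigma z)
$$

are regular. Hence so is $(y(z)-y(\sigma z))D(z)$. Since $dy(p)\neq0$, the function $D$ has at most a simple pole, and $D\,dX$ is holomorphic at $p$.

*At $z_1=z_j$.* The singular terms are $W_{0,2}(z_1,z_j)f(z_1)$ in $\frac12Q_1^*$ and $W_{0,2}(z_1,z_j)f(z_j)$ in $\frac12Q_j^*$. Here $f$ is $W_{g,n-1}$ with its other $n-2$ arguments fixed. Their poles cancel in (11), by (5).

*At a pole of $X$.* The form $\dot\omega_{g,n}$ and the terms with $i\ne1$ are holomorphic by (F1). The term with $i=1$ is a constant multiple of $dQ_1^*$, so it suffices that $Q_1^*$ is holomorphic. This is clear for the factors $W_{g',n'}$, which are holomorphic forms divided by $dX$. For the one remaining function we have, in a local coordinate $\zeta$,

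$$
\widehat W_{0,2}(z,z)=\frac{\text{holomorphic}-\frac16\{X,\zeta\}}{(dX/d\zeta)^2}.
$$

The Schwarzian $\{X,\zeta\}$ has at most a double pole, while the denominator has a pole of order at least $4$.

So $\eta$ is holomorphic on $\Sigma$. Its $\mathfrak A$-periods vanish term by term in (11). For $\dot\omega_{g,n}$ this follows from (F1). The term with $i=1$ is exact. Every other summand depends on $z_1$ through a single factor $\omega_{g',n'}$ with $n'\ge2$, or a derivative of it in another variable. Therefore $\eta=0$. ∎

*Example.* For $X=z^2+tz$ and $y=z$ we have $\omega_{1,1}=-\frac{dz}{16(z+t/2)^4}$ and $\widehat W_{0,2}(z,z)=\frac1{16(z+t/2)^4}$. Indeed $\dot\omega_{1,1}+\frac12\,d\widehat W_{0,2}(z,z)=0$.

## 4. The conservation law

Exponentiation turns the Hopf equation into a linear equation.

**Lemma 3.** *Both $\Psi_N$ and $\Psi_N^\circ$ are annihilated by $\partial_t+\sum_{i\in N}\partial_i\partial_{u_i}$.*

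*Proof.* We first rewrite (8) in terms of $\widehat W$, for points $w_1,\dots,w_k\in\bigsqcup U_i$. Write $j\sim l$ if $w_j$ and $w_l$ lie in the same disc, and put $X_{jl}=X(w_j)-X(w_l)$. Let $\widehat Q$ be $Q$ with every $W$ replaced by $\widehat W$.

Substitute $W_2=\widehat W_2+X_{jl}^{-2}$ for $j\sim l$, and use $\partial_tX_{jl}=0$ and (5). This gives

$$
\begin{aligned}
\partial_t\widehat W_k&+\frac\hbar2\sum_j\partial_{X(w_j)}\widehat Q(w_j;w_{\hat\jmath})\\
&+\hbar\sum_{j<l,\ j\sim l}\partial_{X(w_j)}\partial_{X(w_l)}
\frac{\widehat W_{k-1}(w_{\hat l})-\widehat W_{k-1}(w_{\hat\jmath})}{X_{jl}}=0.
\end{aligned}\tag{12}
$$

Products of two subtracted terms occur only for $k=3$, with all three points in one disc. Their total is $\hbar\sum_j\partial_{X(w_j)}\prod_{l\ne j}X_{jl}^{-2}$. This vanishes, being $\hbar$ times the sum of the residues of $\prod_j(s-X(w_j))^{-2}ds$. All terms of (12) are holomorphic, so it also holds on the diagonals.

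Put

$$
f(w)=\sum_{k\ge0}\frac{\mu^{\otimes k}\widehat W_{k+1}(w,\cdot)}{k!},\qquad
f_2(w)=\sum_{k\ge0}\frac{\mu^{\otimes k}\widehat W_{k+2}(w,w,\cdot)}{k!}.
$$

Apply $\mu^{\otimes k}/k!$ to (12) and sum over $k$. Each derivative integrates to boundary values. We obtain $\partial_tF_N+\frac\hbar2\sum_{i\in N}C_i=0$, where

$$
C_i=\big[f_2+f^2\big]_{b_i}^{a_i}+f'(a_i)+f'(b_i)-2\,\frac{f(a_i)-f(b_i)}{a_i-b_i}.
$$

On the other hand, the definition of $F_N$ gives

$$
\begin{aligned}
\partial_{a_i}F_N&=f(a_i),&\partial_{a_i}^2F_N&=f_2(a_i)+f'(a_i),\\
\partial_{b_i}F_N&=-f(b_i),&\partial_{b_i}^2F_N&=f_2(b_i)-f'(b_i).
\end{aligned}
$$

Hence

$$
\frac{(\partial_{a_i}^2-\partial_{b_i}^2)\Psi_N}{\Psi_N}
=(\partial_{a_i}^2-\partial_{b_i}^2)F_N+\Big(f(a_i)-\frac1{a_i-b_i}\Big)^2-\Big(f(b_i)-\frac1{a_i-b_i}\Big)^2=C_i.
$$

Since $\frac\hbar2(\partial_{a_i}^2-\partial_{b_i}^2)=\partial_i\partial_{u_i}$, this proves the claim for $\Psi_N$.

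A product of solutions in disjoint sets of variables is again a solution. The claim for $\Psi^\circ_N$ follows by induction on $|N|$. ∎

**Proposition 4.** *For $(g,n)\ne(0,1)$ we have $\dot R_{g,n}=0$.*

*Proof.* Write $y_i'=dy_i/dX_i$, so that $\partial_ty_i=-y_iy_i'$. Conjugation by $e^{\sum u_iy_i}$ turns the operator of Lemma 3 into

$$
\partial_t+\sum_i\big((\partial_i+u_iy_i')(\partial_{u_i}+y_i)-u_iy_iy_i'\big).
$$

This does not involve $\hbar$, so it annihilates $E=E_{g,n}$. That is,

$$
\partial_tE+\sum_i\partial_i(y_iE)=-\sum_i(\partial_i+u_iy_i')\,\partial_{u_i}E.
$$

Multiply by $\prod_j dX_j/dy_j$ and use (4):

$$
\frac d{dt}\Big(E\prod_j\frac{dX_j}{dy_j}\Big)
=-\sum_i(\partial_{y_i}+u_i)\Big(\partial_{u_i}E\prod_{j\ne i}\frac{dX_j}{dy_j}\Big).
$$

The operators $\mathcal P_i$ commute with each other and with $d/dt$. For any polynomial $H$ in $u_i$ we have $\mathcal P_i(u_iH)=-\mathcal P_i(\partial_{y_i}H)$. So $\mathcal P_i$ kills the $i$-th summand on the right, and (6) gives $\dot R_{g,n}=0$. ∎

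## 5. The two limits

Let $\Sigma^\circ$ be the set of ordinary points of $(x,y)$. As $t\to0$, some zeros of $dX$ may run into poles of $y$. The next lemma shows that their contribution disappears.

**Lemma 5.** *For $2g-2+n>0$, we have $\omega_{g,n}[x+ty,y]\to\omega_{g,n}[x,y]$ as $t\to0^+$, locally uniformly on $(\Sigma^\circ)^n$.*

*Proof.* The zeros of $dX$ solve $h=t$, so they tend to zeros of $h$. A zero of $h$ is either a zero of $dx$ or a pole of $y$. Each zero of $dx$ attracts exactly one zero of $dX$. On a small fixed circle around it, the involution and the kernel of (1) converge to those of $(x,y)$.

Now let $P$ be a pole of $y$ of order $r\geq1$ with $h(P)=0$. Choose a coordinate $\zeta$ at $P$ such that

$$
h=\zeta^k,\qquad dy=\zeta^{-r-1}\phi(\zeta)\,d\zeta,\qquad\phi(0)\ne0.
$$

By admissibility $dx=-h\,dy$ does not vanish at $P$. Hence $k\le r+1\le2r$.

The zeros of $dX$ near $P$ are the points $\zeta=\tau$ with $\tau^k=t$. Around each of them use the coordinate $s=\zeta/\tau$, on a small fixed disc centred at $s=1$. Then

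$$
dy=\tau^{-r}s^{-r-1}\phi(\tau s)\,ds,\qquad
dX=\tau^{k-r}(1-s^k)\,s^{-r-1}\phi(\tau s)\,ds.
$$

So $\sigma$ converges in this coordinate. The denominator $(y-y\circ\sigma)\,dX$ in (1) is $\tau^{k-2r}$ times a form whose limit has no zero on the punctured disc. Since $k\le2r$, the reciprocal of the denominator stays locally bounded there.

Let $V$ be the disjoint union of all these punctured $s$-discs, and pull all forms back to $\Sigma^\circ\sqcup V$. We claim that for $(g,n)\neq(0,1)$, locally uniformly as $t\to0^+$ (and off the diagonal in the case of $B$):

- **(a)** $\omega_{g,n}$ is bounded on $(\Sigma^\circ\sqcup V)^n$;
- **(b)** it tends to $0$ if it has arguments in both $\Sigma^\circ$ and $V$;
- **(c)** it tends to $\omega_{g,n}[x,y]$ if all its arguments lie in $\Sigma^\circ$.

For $B$ this holds because $d\zeta=\tau\,ds$ and the polar part $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ is scale invariant. For the same reason, (a) and (b) hold for the numerator $\int_{\sigma q}^qB(z,\cdot)$ in (1), when $z$ stays away from the path of integration.

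We proceed by induction on $2g-2+n$. Given a compact set of arguments, write the residues in (1) as integrals over sufficiently small fixed circles around the zeros of $dx$ and the punctures of $V$. All factors of the integrands are bounded, which gives (a).

For (b) and (c), use symmetry to assume that the argument $z$ in (1) lies in $\Sigma^\circ$. On the circles in $V$ the kernel tends to $0$, so they contribute nothing in the limit. On the other circles the kernel tends to that of $(x,y)$. There every correlator in the integrand has an argument $q$ or $\sigma q$ in $\Sigma^\circ$, so (b) or (c) applies to it by induction.

If some point of $z_I$ lies in $V$, every term therefore tends to $0$. Otherwise the limit is the recursion (1) for $(x,y)$. ∎

**Proof of the Theorem.** Fix distinct points $z_1,\dots,z_n\in\Sigma^\circ$. Then $R_{g,n}(t)$ is defined on the connected set $T\setminus\{h(z_1),\dots,h(z_n)\}$, and it is constant there by Proposition 4.

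*The limit $t\to0^+$.* The quantity $R_{g,n}(t)$ is a finite expression in the correlators, $dX/dy$ and their derivatives. By Lemma 5 it tends to the right-hand side of (2).

*The limit $t\to+\infty$.* Put $\xi=X/t=y+x/t$. By (3), and by Lemma 5 with $x$ and $y$ exchanged, for every $(g,n)\ne(0,1)$ we have

$$
\omega_{g,n}[X,y]=\omega_{g,n}[t\xi,\ \xi-x/t]=(-1)^n\omega_{g,n}[\xi,x]\;\longrightarrow\;(-1)^n\omega_{g,n}[y,x]. \tag{13}
$$

Put $v_i=u_i/t$. Then $\mu_i$ integrates forms from $\xi_i-\hbar v_i/2$ to $\xi_i+\hbar v_i/2$. The other ingredients of $E_{g,n}\prod dX_i$ become

$$
\frac{dX_i}{\hbar u_i}=\frac{d\xi_i}{\hbar v_i},\qquad
\frac{dX\,dX'}{(X-X')^2}=\frac{d\xi\,d\xi'}{(\xi-\xi')^2},
$$

$$
\hbar^{-1}\mu_iy-u_iy_i=-v_i\big(S(\hbar v_i\partial_{\xi_i})-1\big)x_i .
$$

Since $\xi\to y$, it follows that $E_{g,n}\prod dX_i$ is a polynomial in $v$ of bounded degree whose coefficients converge locally uniformly. Its coefficient of $u_1^{m_1}\cdots u_n^{m_n}$ is therefore $O(t^{-m_1-\dots-m_n})$, together with all derivatives in the $z_i$.

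So only the term with $m_1=\dots=m_n=0$ survives in (6). By (7) and (13),

$$
\lim_{t\to+\infty}R_{g,n}(t)=(-1)^n\lim_{t\to+\infty}\frac{\omega_{g,n}[X,y]}{dy_1\cdots dy_n}=W^\vee_{g,n}.
$$

The two limits are equal. This proves (2) on a dense open subset of $\Sigma^n$, and hence as an identity of meromorphic functions. ∎

## References

The papers [A1]–[A5] are by A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin.

- [A1] *A universal formula for the x–y swap in topological recursion*, arXiv:2212.00320.
- [A2] *KP integrability through the x–y swap relation*, arXiv:2309.12176.
- [A3] *Log topological recursion through the prism of x–y swap*, arXiv:2312.16950.
- [A4] *Degenerate and irregular topological recursion*, arXiv:2408.02608.
- [A5] *Any topological recursion on a rational spectral curve is KP integrable*, arXiv:2406.07391.
- [ADKMV] M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mariño, C. Vafa, *Topological strings and integrable hierarchies*, Comm. Math. Phys. 261 (2006).
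- [BBCKS] G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, arXiv:2309.01654.
- [BCGLS] G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.
- [BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion and new applications*, Commun. Number Theory Phys. 9 (2015).
- [BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017).
- [DKPS] P. Dunin-Barkowski, R. Kramer, A. Popolitov, S. Shadrin, *Loop equations and a proof of Zvonkine's qr-ELSV formula*, arXiv:1905.04524.
- [EMS] B. Eynard, M. Mulase, B. Safnuk, *The Laplace transform of the cut-and-join equation and the Bouchard–Mariño conjecture on Hurwitz numbers*, arXiv:0907.5224.
- [EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007); arXiv:math-ph/0702045.
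- [H1] A. Hock, *On the x–y symmetry of correlators in topological recursion via loop insertion operator*, arXiv:2201.05357.
- [H2] A. Hock, *A simple formula for the x–y symplectic transformation in topological recursion*, arXiv:2211.08917.
- [P] J. Polchinski, *Classical limit of (1+1)-dimensional string theory*, Nucl. Phys. B 362 (1991).
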